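\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An elementary proof of the Higashitani--Ueyama theorem]
{On the $h$-polynomials of cyclotomic algebras: an elementary proof of the Higashitani--Ueyama theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A standard graded algebra is \emph{cyclotomic} when every root of its $h$-polynomial has absolute value one, and a polynomial is \emph{of type CI} when it is a product of factors $1+t+\cdots+t^{m-1}$.
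Higashitani and Ueyama proved that the multiplicities of cyclotomic algebras whose $h$-polynomials are not of type CI are exactly the composite integers $n\ge 8$.
We give a short, self-contained proof of this theorem.
It does not use the $g$-theorem, Macaulay's theorem, initial ideals or simplicial complexes, and it replaces the coefficient computations of the original proof by an argument about signs.
For every composite $n\ge 8$, the example obtained is a two-dimensional quotient of a polynomial ring in four variables.
\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary field $\kk$.
By a \emph{standard graded} $\kk$-algebra we mean a quotient of a polynomial ring over $\kk$, in finitely many variables of degree one, by a proper homogeneous ideal.

\subsection{Background}

The Hilbert series of a standard graded $\kk$-algebra $R$ of Krull dimension $d$ equals $h_R(t)/(1-t)^d$ for a polynomial $h_R(t)\in\ZZ[t]$, the \emph{$h$-polynomial} of $R$.
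The positive integer $h_R(1)$ is the \emph{multiplicity} of $R$.
For example, put
\[\Psi_m(t)=1+t+\cdots+t^{m-1}\qquad(m\ge1).\]
A complete intersection of forms of degrees $m_1,\dots,m_r$ has $h$-polynomial $\Psi_{m_1}(t)\cdots\Psi_{m_r}(t)$.
Stanley \cite{S78} observed that algebras other than complete intersections can have such an $h$-polynomial too.

\subsection{Cyclotomic algebras and polynomials of type CI}

The example of complete intersections suggests two numerical conditions.

\begin{dfn}[\cite{BD,HU}]
A standard graded $\kk$-algebra $R$ is \emph{cyclotomic} if every complex root of $h_R(t)$ has absolute value $1$.
A polynomial is \emph{of type CI} if it equals $\Psi_{m_1}(t)\cdots\Psi_{m_r}(t)$ for some positive integers $m_1,\dots,m_r$.
\end{dfn}

If $h_R(t)$ is of type CI, then $R$ is cyclotomic.
Borz\`i and D'Al\`i \cite[Theorems~3.9 and~4.3]{BD} showed that a cyclotomic algebra is even a complete intersection if it is Koszul or if its $h$-polynomial is irreducible.
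Higashitani and Ueyama \cite{HU} then determined the multiplicities for which cyclotomicity forces type CI.
More recently, Higashitani and Yanagida \cite{HY} studied the same problem for Cohen--Macaulay algebras, where the answer is different.

\subsection{Main Results}

We give a new proof of the following theorem.

\begin{thm}[{Higashitani--Ueyama \cite[Theorem~1.3]{HU}}]\label{thm:main}
{\em (1)} If $R$ is a cyclotomic standard graded $\kk$-algebra and $h_R(1)$ is $1$, $4$, $6$ or a prime, then $h_R(t)$ is of type CI.

\noindent
{\em (2)} For every composite integer $n\ge8$, there is a cyclotomic standard graded $\kk$-algebra $R$ such that $h_R(1)=n$ and $h_R(t)$ is not of type CI.
\end{thm}

Part (1) is deduced in \cite{HU} from the bound $\deg h_R(t)\le h_R(1)-1$.
That bound is proved there by passing to an initial ideal, polarizing, and counting faces of a simplicial complex.
We keep the deduction, but obtain the bound by induction from one short exact sequence.

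Part (2) is the harder half.
Its proof in \cite{HU} uses three individual simplicial complexes, three infinite families, and joins.
The main family requires piecewise formulas for the coefficients of an auxiliary polynomial, a check of Macaulay's inequalities, and a polytope supplied by the $g$-theorem.
We take two ideas from that proof: the polynomials \eqref{eq:family2} below, and the decomposition
\[h(t)=\Psi_n(t)+t(1-t)^2w(t).\]
The simplification comes from two observations.
First, it is enough that $w(t)$ be the Hilbert series of some Artinian algebra, so no polytope is needed.
Second, this property can be read off from the shape of the coefficients of $h(t)-\Psi_n(t)$, so $w(t)$ never has to be computed.
The result is a single criterion, Proposition~\ref{prop:criterion}, which handles every composite $n\ge8$ directly.
It also shows that four variables and Krull dimension two always suffice.

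The only results used without proof are the textbook facts on Hilbert series and cyclotomic polynomials stated in Section~\ref{sec:pre}.

\subsection{Structure of the paper}

Section~\ref{sec:pre} contains these facts and one lemma on Hilbert functions.
The two parts of Theorem~\ref{thm:main} are proved, independently of each other, in Sections~\ref{sec:(1)} and~\ref{sec:(2)}.

\section{Preliminaries}\label{sec:pre}

\subsection{Hilbert series}

For a standard graded $\kk$-algebra $R$ of Krull dimension $d$, write $H(R,i)=\dim_\kk R_i$.
Then
\[\Hilb(R,t)=\sum_{i\ge0}H(R,i)t^i=\frac{h_R(t)}{(1-t)^d},\qquad h_R(0)=1,\quad h_R(1)>0;\]
see \cite[Section~4.1]{BH}.
In particular, the series converges for $0<t<1$.

Let $0\ne x\in R_1$.
Multiplication by $x$ gives an exact sequence
\[0\to (R/(0:x))(-1)\to R\to R/(x)\to0,\]
and therefore
\begin{equation}\label{eq:exact}
\Hilb(R,t)=\Hilb(R/(x),t)+t\Hilb(R/(0:x),t).
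\end{equation}
Both parts of Theorem~\ref{thm:main} rest on this identity.

\subsection{Cyclotomic polynomials}\label{subsec:cyc}

A polynomial $f(t)$ of degree $s$ is \emph{palindromic} if $f(t)=t^sf(1/t)$.
Differentiating this relation at $t=1$ gives
\begin{equation}\label{eq:pal}
f'(1)=\frac{s}{2}f(1).
\end{equation}

Let $\Phi_m(t)$ be the $m$-th cyclotomic polynomial.
We use the following classical facts.
\begin{enumerate}
\item (Kronecker) A monic polynomial in $\ZZ[t]$ whose roots have absolute value $1$ is a product of cyclotomic polynomials.
\item If $m\ge2$, then $\Phi_m(t)$ is monic and palindromic.
\item If $p$ is prime and $c\ge1$, then $\Phi_{p^c}(1)=p$ and $\deg\Phi_{p^c}(t)=(p-1)p^{c-1}$.
\item If $m\ge2$ is not a prime power, then $\Phi_m(1)=1$, and $\deg\Phi_m(t)>2$ except for $\Phi_6(t)=1-t+t^2$.
\end{enumerate}
If $R$ is cyclotomic, then $h_R(t)$ has leading coefficient $\pm1$ because $h_R(0)=1$.
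Since $h_R(1)>0$, it follows that $h_R(t)$ is a product of polynomials $\Phi_m(t)$ with $m\ge2$.
In particular, it is palindromic.

\subsection{\texorpdfstring{$O$}{O}-sequences}

We call $(\alpha_0,\dots,\alpha_k)$ an \emph{$O$-sequence} if $\alpha_0+\alpha_1t+\cdots+\alpha_kt^k$ is the Hilbert series of a standard graded $\kk$-algebra.
For instance, $(1,\dots,1)$ is an $O$-sequence, realized by $\kk[x]/(x^{k+1})$.

The next lemma is a well-known consequence of Macaulay's theorem; compare also \cite[Proposition~3.5]{HMNW}.
We prove it directly.

\begin{lem}\label{lem:sum}
Let $(\alpha_0,\dots,\alpha_k)$ be an $O$-sequence, let $\ell\ge k$, and let $\beta_0,\dots,\beta_\ell$ be integers with
\[\beta_i=\alpha_0+\cdots+\alpha_i\quad(0\le i\le k)\qquad\text{and}\qquad\beta_k\ge\beta_{k+1}\ge\cdots\ge\beta_\ell\ge0.\]
Then $(\beta_0,\dots,\beta_\ell)$ is an $O$-sequence.
\end{lem}

\begin{proof}
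Put $\beta_i=0$ for $i>\ell$.
Let $A$ be an algebra realizing $(\alpha_0,\dots,\alpha_k)$, and let $\mu_1,\dots,\mu_{\beta_k}$ be a homogeneous $\kk$-basis of $A$, listed in order of nondecreasing degree.
The degree $i$ part of the polynomial ring $A[z]$ has as a basis the elements $\mu_jz^{i-\deg\mu_j}$ with $\deg\mu_j\le i$.
For $i\le k$ there are $\beta_i$ of them.
For $i>k$ every index $j$ occurs, and we let $J_i$ be the span of those with $j>\beta_i$.

Multiplication by $z$ preserves the index $j$, and multiplication by an element of $A_1$ sends $\mu_j$ into the span of the $\mu_{j'}$ with $j'>j$.
Since $\beta_i\ge\beta_{i+1}$ for $i>k$, the subspace $J=\bigoplus_{i>k}J_i$ is an ideal.
By construction, $H(A[z]/J,i)=\beta_i$ for all $i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (1)}\label{sec:(1)}

We first compare an arbitrary algebra with a hypersurface of the same multiplicity.

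\begin{lem}\label{lem:lower}
If $R$ is a standard graded $\kk$-algebra of multiplicity $e$, then $h_R(t)\ge\Psi_e(t)$ for all real $t$ with $0<t<1$.
\end{lem}

\begin{proof}
By Noetherian induction, we may assume the claim for every quotient of $R$ by a nonzero proper homogeneous ideal.
The case $R=\kk$ is trivial, so choose $0\ne x\in R_1$ and put $A=R/(x)$ and $B=R/(0:x)$.
If $(0:x)=0$, then $h_R(t)=h_A(t)$ by \eqref{eq:exact}, and we are done.
Otherwise the claim holds for both $A$ and $B$.
Let $e_A$ and $e_B$ be their multiplicities, and let $d=\dim R$.

If $\dim A=\dim B=d$, then \eqref{eq:exact} gives $e=e_A+e_B$ and
\[h_R(t)=h_A(t)+th_B(t)\ge\Psi_{e_A}(t)+t^{e_A}\Psi_{e_B}(t)=\Psi_e(t).\]
If one of $A$, $B$ has dimension less than $d$, multiply \eqref{eq:exact} by $(1-t)^d$ and let $t\to1$.
This shows that the other one, say $C$, has dimension $d$ and multiplicity $e$.
As $C$ is a quotient of $R$, we have $\Hilb(R,t)\ge\Hilb(C,t)$, and hence $h_R(t)\ge h_C(t)\ge\Psi_e(t)$.
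\end{proof}

\begin{prop}[{cf.\ \cite[Proposition~3.2]{HU}}]\label{prop:degree}
If $R$ has multiplicity $e$ and $h_R(t)$ is palindromic, then $\deg h_R(t)\le e-1$.
\end{prop}

\begin{proof}
The polynomial $h_R(t)-\Psi_e(t)$ is nonnegative on $(0,1)$ and vanishes at $1$, so $h_R'(1)\le\Psi_e'(1)$.
Now apply \eqref{eq:pal} to both sides.
\end{proof}

The inequality $h_R'(1)\le\Psi_e'(1)=\binom e2$ obtained along the way is the well-known bound on the first Hilbert coefficient; see \cite[Section~2.2]{RV} and \cite[Section~3]{DEH} for bounds of this kind.
The remaining enumeration is the one in \cite[Section~3]{HU}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Let $e=h_R(1)$.
By Section~\ref{subsec:cyc}, $h_R$ has one factor $\Phi_{p^c}$ for each prime factor $p$ of $e$, counted with multiplicity, and each of its other irreducible factors is $\Phi_6$ or has degree greater than $2$.
Since $\deg h_R\le e-1$ by Proposition~\ref{prop:degree}, the only possibilities are the following.
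\[
\begin{array}{c|l}
e&h_R\\ \hline
1&1=\Psi_1\\
\text{a prime }p&\Phi_p=\Psi_p\\
4&\Phi_2^2=\Psi_2^2,\quad\Phi_2\Phi_4=\Psi_4\\
6&\Phi_2\Phi_3=\Psi_2\Psi_3,\quad\Phi_2\Phi_3\Phi_6=\Psi_6,\quad\Phi_4\Phi_3
\end{array}
\]
It remains to exclude $\Phi_4\Phi_3=1+t+2t^2+t^3+t^4$.
With $d=\dim R$, this polynomial would give $H(R,1)=d+1$ and
\[H(R,2)=\binom{d+1}{2}+d+2=\binom{d+2}{2}+1.\]
But there are only $\binom{d+2}{2}$ quadratic monomials in $d+1$ variables.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (2)}\label{sec:(2)}

We begin by showing the construction in a small case.

\begin{ex}[The case $n=9$]
Let
\[h(t)=\Psi_3(t)^2\Phi_6(t^2)=1+2t+2t^2-t^4+2t^6+2t^7+t^8.\]
Start with the coefficients $u_i$ of $(h(t)-\Psi_9(t))/t$ and take partial sums twice:
\[
\begin{array}{c|rrrrrrr}
i&0&1&2&3&4&5&6\\ \hline
u_i&1&1&-1&-2&-1&1&1\\
v_i&1&2&1&-1&-2&-1&0\\
w_i&1&3&4&3&1&0&0
\end{array}
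\]
The sign pattern changes from $(+,-,+)$ to $(+,-)$ to $(+)$, and the first positive block of each row is an $O$-sequence.
The last row is the Hilbert function of $S/J$, where $S=\kk[x_1,\dots,x_4]$ and $J=(x_1,x_2^2,x_3^2,x_4^3)$.
By \eqref{eq:exact} with $x=x_1$, the algebra $S/(x_1J+(x_2^9))$ has $h$-polynomial $h(t)$.
\end{ex}

The same thing happens under a simple condition on the first half of the coefficients.

\begin{prop}\label{prop:criterion}
Let $h(t)=\sum_ih_it^i\in\ZZ[t]$ be palindromic of degree $n-1$ with $h(1)=n$.
Suppose that there are integers $1\le r\le k\le(n-1)/2$ such that
\begin{equation}\label{eq:shape}
h_i=i+1\ \ (0\le i\le r),\qquad h_r\ge h_{r+1}\ge\cdots\ge h_k\ge2,\qquad h_i\le1\ \ \Bigl(k<i\le\frac{n-1}2\Bigr).
\end{equation}
Then $h(t)$ is the $h$-polynomial of a two-dimensional graded quotient of $S=\kk[x_1,x_2,x_3,x_4]$.
\end{prop}

\begin{proof}
The polynomial $h(t)-\Psi_n(t)$ vanishes at $0$, and by \eqref{eq:pal} it vanishes to order at least two at $1$.
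Hence there are $u,v,w\in\ZZ[t]$ with
\[h(t)-\Psi_n(t)=tu(t)=t(1-t)v(t)=t(1-t)^2w(t).\]
Their coefficients satisfy $u_i=h_{i+1}-1$ for $0\le i\le n-2$, as well as $v_i=u_0+\cdots+u_i$ and $w_i=v_0+\cdots+v_i$ for all $i$.
We apply Lemma~\ref{lem:sum} three times.

First, $(u_0,\dots,u_{k-1})$ begins with $1,2,\dots,r$, and from there on it is nonincreasing and positive.
By Lemma~\ref{lem:sum}, applied to $(1,\dots,1)$, it is an $O$-sequence.

Second, put $k'=n-3-k$.
By \eqref{eq:shape} and palindromicity, $u_i\le0$ for $k\le i\le k'$, and $u_i\ge0$ for $i>k'$.
Since $u(1)=0$, we get $v_i=-\sum_{j>i}u_j\le0$ for $i\ge k'$.
On the other hand, $v_{k-1}>0$.
So the largest index $\ell$ with $v_\ell>0$ satisfies $k-1\le\ell<k'$, and thus $v_{k-1}\ge v_k\ge\cdots\ge v_\ell>0$.
By Lemma~\ref{lem:sum}, $(v_0,\dots,v_\ell)$ is an $O$-sequence.

Third, $w_\ell\ge w_{\ell+1}\ge\cdots$ by the choice of $\ell$.
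These numbers are eventually zero, so they are nonnegative.
By Lemma~\ref{lem:sum}, $w(t)$ is the Hilbert series of a standard graded $\kk$-algebra.
Since $w_1=h_2+1\le4$, we may write this algebra as $S/J$.

Now put $I=x_1J+(x_2^n)$.
As $\deg w(t)<n$, we have $x_2^n\in J$, and so
\[I+(x_1)=(x_1,x_2^n),\qquad(I:x_1)=J+(x_2^n)=J.\]
Applying \eqref{eq:exact} to $S/I$ and $x_1$, we obtain
\[\Hilb(S/I,t)=\frac{\Psi_n(t)}{(1-t)^2}+tw(t)=\frac{h(t)}{(1-t)^2}.\]
Since $h(1)\ne0$, the algebra $S/I$ has dimension two and $h$-polynomial $h(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
If $h(t)=\Psi_{m_1}(t)\cdots\Psi_{m_s}(t)$ and $h(1)=n$, then each $m_j$ divides $n$, so every root of $h(t)$ is an $n$-th root of unity.
It therefore suffices to find a product $h(t)$ of cyclotomic polynomials which satisfies the hypotheses of Proposition~\ref{prop:criterion} and has a root of multiplicative order greater than $n$.

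(A) Suppose that $n=4c$, so that $c\ge2$.
Let
\begin{equation}\label{eq:family1}
h(t)=\Psi_2(t)\Psi_c(t)(1+t^{3c-1}).
\end{equation}
This polynomial is palindromic of degree $n-1$, satisfies $h(1)=n$, and has a root of order $6c-2>n$.
Its terms of degree at most $(n-1)/2$ are $1+2t+\cdots+2t^{c-1}+t^c$.
Thus \eqref{eq:shape} holds with $r=1$ and $k=c-1$.

(B) Suppose that $4\nmid n$, and write $n=ab$ with $2\le a\le b$.
One of $a$, $b$ is odd, so $m=(a-1)(b-1)/2$ is an integer.
Let
\begin{equation}\label{eq:family2}
h(t)=\Psi_a(t)\Psi_b(t)\Phi_6(t^m)=\Psi_a(t)\Psi_b(t)(1-t^m+t^{2m}).
\end{equation}
This polynomial is palindromic of degree $a+b-2+2m=n-1$, satisfies $h(1)=n$, and has a root of order $6m$.
If $a=2$, then $b\ge5$ and $6m=3(b-1)>n$.
If $a\ge3$, then $6m\ge3\cdot\frac{2a}3\cdot\frac{2b}3>n$.
In particular $m\ge2$.
Also $m\ge a-1$, because $b\ge3$.

It remains to check \eqref{eq:shape}.
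Let $k$ be the largest integer with $k\le(n-1)/2$ and $h_k\ge2$; it exists because $h_1=2$.
The third condition in \eqref{eq:shape} then holds by definition.
We claim that
\[k<m+b\qquad\text{and}\qquad k<2m.\]
The first inequality follows from $(n-1)/2=m+(a+b-2)/2$.
For the second, the identity $4m+2-n=(a-2)(b-2)$ gives $(n-1)/2\le2m+\frac12$, so $k\le2m$.
Moreover, the coefficients $p_i$ of $\Psi_a(t)\Psi_b(t)$ are nonincreasing for $i\ge a-1$, so $h_{2m}=p_{2m}-p_m+1\le1$.
Hence $k\ne2m$, which proves the claim.

By the claim,
\[(1-t)h(t)=\Psi_a(t)(1-t^b)(1-t^m+t^{2m})\equiv\Psi_a(t)(1-t^m-t^b)\pmod{t^{k+1}}.\]
The coefficient of $t^i$ on the right is $1$ for $0\le i<\min\{a,m\}$, and is at most $0$ for all larger $i$.
The coefficient on the left is $h_i-h_{i-1}$.
So the first two conditions in \eqref{eq:shape} hold with $r=\min\{a-1,m-1,k\}\ge1$.
\end{proof}

\begin{rem}
For $c=2$, the polynomial \eqref{eq:family1} is $\Phi_2(t)^3\Phi_{10}(t)$, which is the example of multiplicity $8$ in \cite[Example~4.1]{HU}.
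The ideal $x_1J+(x_2^n)$ is an algebraic counterpart of the gluing used there, in which a cone is attached to the boundary of a simplex with $n$ vertices.
\end{rem}

\begin{rem}
The examples in \cite{HU} are Stanley--Reisner rings, and this refinement can also be recovered.
If monomial bases are used in the three applications of Lemma~\ref{lem:sum}, then $J$ and $I$ are monomial ideals.
Polarizing $I$ gives a Stanley--Reisner ring with the same $h$-polynomial.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BD} A. Borz\`i and A. D'Al\`i,
Graded algebras with cyclotomic Hilbert series,
\textit{J. Pure Appl. Algebra} \textbf{225} (2021), no.~12, Paper No.~106764.

\bibitem{BH} W. Bruns and J. Herzog,
``Cohen--Macaulay rings'', revised edition,
Cambridge Stud. Adv. Math., 39, Cambridge University Press, Cambridge, 1998.

\bibitem{DEH} L. X. Dung, J. Elias and L. T. Hoa,
Upper bounds on two Hilbert coefficients,
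arXiv:2206.03974.

\bibitem{HMNW} T. Harima, J. C. Migliore, U. Nagel and J. Watanabe,
The weak and strong Lefschetz properties for Artinian $K$-algebras,
\textit{J. Algebra} \textbf{262} (2003), no.~1, 99--126.

\bibitem{HU} A. Higashitani and K. Ueyama,
On the $h$-polynomials of cyclotomic standard graded commutative algebras,
arXiv:2511.07937.

\bibitem{HY} A. Higashitani and T. Yanagida,
On the $h$-polynomials of cyclotomic standard graded Cohen--Macaulay rings,
arXiv:2611.16362.

\bibitem{RV} M. E. Rossi and G. Valla,
``Hilbert functions of filtered modules'',
Lect. Notes Unione Mat. Ital., 9, Springer, Berlin, 2010.

\bibitem{S78} R. P. Stanley,
Hilbert functions of graded algebras,
\textit{Adv. Math.} \textbf{28} (1978), no.~1, 57--83.

\end{thebibliography}

\end{document}
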